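# The conductor of the Frey hyperelliptic curves $C(z,s)$ at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cazorla García and Villagra Torcomian computed the conductor of a two-parameter family $C(z,s)$ of hyperelliptic curves of prime degree, at odd primes and under two hypotheses on the parameters. We determine it at every prime, including $2$, for all parameters, in every odd degree and over every $p$-adic field. The main new point is at $2$: outside one explicit range of potentially good reduction, the local Galois representation is that of an elliptic curve tensored with an unramified representation.

## 1. Introduction

Let $n=2g+1\ge 3$, and let $D_n(x,z)$ be the Dickson polynomial, defined by $D_n(u+z/u,z)=u^n+z^n/u^n$. When $\Delta:=s^2-4z^n\neq0$, the curve
$$C=C(z,s):\quad y^2=f(x),\qquad f(x)=D_n(x,z)+s,$$
has genus $g$. For $n=r$ prime this is the family studied in [CV]. It contains the curves of Tautz–Top–Verberkmoes [TTV] and Frey curves for the generalized Fermat equations of signatures $(p,p,r)$, $(r,r,p)$ and $(2,r,p)$. It is closed under quadratic twists, since the twist by $\delta$ is $C(\delta^2z,\delta^ns)$.

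### Previous results

The following results concern prime degree $r$, over $\mathbb Q$ or $K=\mathbb Q(\zeta_r)^+$.

*Odd primes.* Building on [ACKMM], the main theorem of [CV] gives the conductor exponents for $r\geq5$ and $z,s\in\mathbb Z$. It assumes that every prime $q$ dividing both $z$ and $s$ satisfies $v_q(z^r)>v_q(s^2)$ and $r\nmid v_q(s)$. Azon [Az] treated the Frey curves of signatures $(p,p,r)$ and $(r,r,p)$ with coefficients, together with twists. Cazorla García, Koutsianas and Villagra Torcomian [CKV] added the parameters arising from $Ax^2+By^r=Cz^p$ with $A$ squarefree.

*The prime $2$.* Particular Frey curves are treated under $2$-adic conditions in [BCDF] and [Az]. Chen and Villagra Torcomian [ChV] treated $C(z,s)$, up to quadratic twist, when $v_2(z^r)\ge v_2(s^2)+4$. To our knowledge, no previous result covers all parameters, even for $r=5$.

### New results

Let $F/\mathbb Q_p$ be a finite extension, with normalized valuation $v$ (extended to $\bar F$) and inertia group $I\subset G_F$. Let $z,s\in F$ with $\Delta\ne0$. Fix a prime $\ell\neq p$ and put $\Lambda=\bar{\mathbb Q}_\ell$. For a curve $Z/F$ write $H^1(Z)=H^1_{\text{ét}}(Z_{\bar F},\Lambda)$. Its conductor exponent is
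$$\mathfrak n(Z)=\dim H^1(Z)-\dim H^1(Z)^I+\operatorname{Sw}H^1(Z).$$

For $a\in\mathbb Q$, let $\theta_a$ be the tame character of $I$ sending $\sigma$ to the residue class of $\sigma(x)/x$, where $x\in\bar F$ has valuation $a$. We regard it as $\Lambda$-valued through a fixed embedding $\bar{\mathbb F}_p^\times\hookrightarrow\Lambda^\times$. Let $M$ be the $g$-dimensional representation of $G_F$ on the functions $\phi:\mu_n\to\Lambda$ with $\phi(\zeta^{-1})=-\phi(\zeta)$.

**Theorem A.** *Let $p=2$.*

*(a) Suppose $v(z^n)<v(16s^2)$, and let $E$ be the elliptic curve $Y^2=X(X^2+sX+z^n)$. Then*
$$H^1(C)\cong H^1(E)\otimes M$$
*as representations of $G_F$. In particular $\mathfrak n(C)=g\cdot\mathfrak n(E)$.*

*(b) Suppose $v(z^n)\ge v(16s^2)$. Let $\eta_s$ be the character of $F(\sqrt s)/F$, and let $\mathfrak d$ be the valuation of the discriminant of this extension. Then*
$$H^1(C)|_I\cong\eta_s\otimes\bigoplus_{i=1}^{n-1}\theta_{v(4s)/n}^{\,i},\qquad 
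\mathfrak n(C)=\begin{cases}(n-1)\,\mathfrak d&\text{if }\mathfrak d>0,\\ n-\gcd(n,v(4s))&\text{if }\mathfrak d=0.\end{cases}$$

Part (b) extends the result of [ChV] by essentially the same change of variables. Part (a) covers all remaining parameters and reduces the conductor, in any genus, to Tate's algorithm for $E$. For $n=r$ prime, a congruence modulo $r$ between such Jacobians and elliptic curves goes back to Darmon [Da]; see also [BCDF, CKV]. Part (a) is a local isomorphism in characteristic zero, so it also determines the tame part of the conductor and the Euler factor.

Now let $p$ be odd. Let $w,w'$ be the roots of $T^2+sT+z^n$, with $v(w)\le v(w')$, and put
$$h=v(w)=\min\{v(s),\tfrac n2v(z)\},\qquad \kappa=v(1-w'/w)=\tfrac12v(\Delta)-h\ \geq 0 .$$
For each divisor $d>1$ of $n$, let $e_d$ be the ramification index of $F(\zeta_d+\zeta_d^{-1})/F$, and put
$$\kappa_d=\begin{cases}0&\text{if }p\nmid d,\\ v(d)+\frac{v(p)}{p-1}&\text{if }p\mid d,\end{cases}\qquad \nu_d=h+\kappa_d+\min\{\kappa,\kappa_d\}.$$
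Consider the two conditions

- (I) $e_d\nu_d\in2\mathbb Z$;
- (II) $F(\zeta_d,w^{1/d})/F(\zeta_d,w)$ is unramified.

If either fails, set $\varepsilon_d=0$. If both hold, set $\varepsilon_d=2$ when $\kappa\le\kappa_d$, and $\varepsilon_d=1$ when $\kappa>\kappa_d$.

**Theorem B.** *Let $p$ be odd. Write $n=p^tm$ with $p\nmid m$, and put $L=F(w)$. Then*
$$\mathfrak n(C)=n-1+S-\sum_{d\mid n,\ d>1}\frac{\varphi(d)}{2e_d}\,\varepsilon_d ,$$
*where $S$ is $m/e(L/F)$ times the Swan conductor of the permutation representation of $G_L$ on the roots of $T^{p^t}-w$. If $t=0$ then $S=0$. If $t=1$ then*
$$S=m\cdot\max\{0,\ p\,v(p)-(p-1)c\},\qquad c=\sup_{b\in L^\times}v(1-w/b^p).$$

Proposition 4.3 gives the whole inertia representation. When $p^2\mid n$ we do not give a closed form for $S$; it is then read off from the discriminants of the fields defined by the factors of $T^{p^t}-w$.

For the family of [CV], the theorems give the following complete answer.

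**Corollary C.** *Let $n=r\ge5$ be prime, let $z,s\in\mathbb Q$ with $\Delta\ne0$, and let $v=v_p$. For $p\ne r$, the conductor exponents over $\mathbb Q$ and over $K$ agree.*

1. *Let $p=2$. If $rv(z)<2v(s)+4$, the exponent is $g\,\mathfrak n(E)$. Otherwise write $s=2^as_0$ with $v(s_0)=0$. The exponent is $3(r-1)$ if $a$ is odd, and $2(r-1)$ if $a$ is even and $s_0\equiv3\pmod 4$. In the remaining case it is $0$ if $r\mid a+2$, and $r-1$ if not.*
2. *Let $p\ne2,r$. If $h\notin2r\mathbb Z$, the exponent is $r-1$. If $h\in 2r\mathbb Z$, it is $0$ for $\kappa=0$ and $g$ for $\kappa>0$.*
3. *Let $p=r$. The exponent is $r-1+S-\varepsilon$ over $\mathbb Q$ and $g(2+S-\varepsilon)$ over $K$, where $S$ and $\varepsilon$ are as follows.*

| Case | $S$ | $\varepsilon$ |
|---|---|---|
| $\kappa=0$, $h\in\mathbb Z\setminus r\mathbb Z$ | $r$ | $0$ |
| $\kappa=0$, $h\in r\mathbb Z$ | $1$ if $f$ is irreducible over $\mathbb Q_r$, else $0$ | $0$ |
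| $h\notin\mathbb Z$, $v(s)=h+\frac12$ | $(r+1)/2$ | $0$ |
| $h\notin\mathbb Z$, $v(s)\ge h+\frac32$ | $0$ | $2$ if $g\,v(z)\equiv3 \pmod 4$, else $0$ |
| $\kappa=\frac12$ | $(r+1)/2$ | $0$ |
| $\kappa=1$ | $1$ | $0$ |
| $\kappa\ge\frac32$ | $0$ | $1$ if $g\,v(s)$ is odd, else $0$ |

Under the hypotheses of [CV], parts 2 and 3 reproduce the tables of that paper. Section 7 applies Theorem A to Frey curves with arbitrary coefficients.

## 2. Standard facts

We have $\theta_a\theta_b=\theta_{a+b}$. Suppose that $a$ has denominator prime to $p$ and that $F'/F$ has ramification index $e$. Then $\theta_a$ is trivial on the inertia group of $F'$ if and only if $ea\in\mathbb Z$.

Let $Z/F$ be a smooth, projective, geometrically connected curve, and let $Z^{\rm an}$ be its Berkovich analytification over $\mathbb C_p$. Each point $x$ of type 2 has a smooth projective residue curve $\Gamma_x$ over $\bar{\mathbb F}_p$. Put
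$$\mathsf A(Z)=\bigoplus_xH^1(\Gamma_x,\Lambda),\qquad \mathsf T(Z)=H^1(|Z^{\rm an}|,\Lambda).$$
Equivalently, these are the cohomology of the normalized components and of the dual graph of a semistable reduction. Let $\mathrm{Sp}_2$ denote $H^1$ of a Tate curve.

**Fact 2.1.** *There is an isomorphism of $G_F$-representations*
$$H^1(Z)\cong \mathsf A(Z)\oplus\big(\mathsf T(Z)\otimes\mathrm{Sp}_2\big).$$
*In particular, $\dim\mathsf A(Z)+2\dim\mathsf T(Z)$ is twice the genus of $Z$. If $N$ is the monodromy operator on $H^1(Z)$, then $\ker N/\operatorname{im}N=\mathsf A(Z)$, compatibly with $G_F$ and with pullback by finite morphisms.*

This is Grothendieck's description of the Tate module [SGA7]. See [DDM] and [DDMM, §2] for the Galois action, [Liu] for extending finite morphisms to semistable models, and [BPR] for the analytic language.

## 3. Proof of Theorem A

### Part (a)

We show that $C^{\rm an}$ contains $g$ disjoint copies of an open subset of $E^{\rm an}$ which carries all the cohomology of $E$.

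The hypothesis forces $z\ne0$. Choose $\xi\in\bar F$ with $\xi^2=z$, and put $W=X/\xi^n$ and $a=s/\xi^n$. The hypothesis says that $v(4a)>0$. Let
$$U=\{v(W-1)>0\}\subset E^{\rm an}.$$
Since $p=2$, this is also the locus $v(X^2/z^n-1)>0$, so it is defined over $F$.

Let $\Sigma\subset E^{\rm an}$ be the unique point with residue curve of genus one if $E$ has potentially good reduction, and the unique circle otherwise.

**Step 1: $\Sigma\subset U$.** Over $\bar F$, the curve $E$ has the equation $Y_1^2=W^3+aW^2+W$. Its invariants are
$$b_2=4a,\quad b_4=2,\quad b_6=0,\quad b_8=-1,\quad c_4=(4a)^2-48,\quad \operatorname{disc}=(4a)^2-64 .$$
Over a finite extension of $F$, choose an integral Weierstrass equation with good or multiplicative reduction. Its first coordinate $W'$ satisfies $W=\mu^2W'+\rho$ for some constants $\mu,\rho$.

One of $c_4/\mu^4$ and $\operatorname{disc}/\mu^{12}$ is a unit. Both $c_4$ and $\operatorname{disc}$ have positive valuation, so $v(\mu)>0$. The transformation formula for $b_8$ [Si, III.1] gives
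$$\mu^8b_8'=3\rho^4+4a\rho^3+6\rho^2-1 .$$
The left side has positive valuation, because $b_8'$ is integral. If $v(\rho)<0$, the right side would have valuation $4v(\rho)<0$. So $\rho$ is integral. Reducing modulo the maximal ideal gives $\bar\rho^4=1$, hence $\bar\rho=1$.

It follows that $\{v(W')\ge0\}\subset U$. The complement of $\{v(W')\ge0\}$ is the residue class of the origin, an open disc disjoint from $\Sigma$. Hence $\Sigma\subset U$.

**Step 2: embeddings of $U$ in $C^{\rm an}$.** Since $n$ is odd, the binomial series defines an analytic function
$$u=Xz^{-g}\,(X^2/z^n)^{-g/n}=\xi\,W^{1/n}$$
on $U$. The first expression shows that $u$ is defined over $F$, and we have $u^n=X$. For $\zeta\in\mu_n\setminus\{1\}$ define
$$j_\zeta:U\to C^{\rm an},\qquad (X,Y)\mapsto(x,y)=\Big(\zeta u+\frac z{\zeta u},\ \frac YX\Big).$$
This lands in $C^{\rm an}$ because $f(x)=X+z^n/X+s=y^2$. We have
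$$x/\xi=\zeta W^{1/n}+\zeta^{-1}W^{-1/n}=\zeta+\zeta^{-1}+\frac{\zeta-\zeta^{-1}}n\,(W-1)+\cdots .$$
This power series has integral coefficients, and its linear coefficient is a unit. It therefore maps the disc $v(W-1)>0$ isomorphically onto the residue disc of $\zeta+\zeta^{-1}$. Hence $j_\zeta$ is an isomorphism onto the part of $C^{\rm an}$ above that residue disc. The $g$ elements $\zeta+\zeta^{-1}$ have distinct reductions, so we obtain $g$ disjoint open copies of $U$.

**Step 3: the Galois action.** By Steps 1 and 2, $C^{\rm an}$ contains either $g$ distinct points of genus one or $g$ disjoint circles. By the dimension formula in Fact 2.1, these account for all of $\mathsf A(C)$ and $\mathsf T(C)$.

Consider the involution $\iota(X,Y)=(z^n/X,\ z^nY/X^2)$ of $E$. It is nontrivial and has fixed points, so it acts as $-1$ on $H^1(E)$. It preserves $U$, fixes $Y/X$ and sends $u$ to $z/u$. Thus $j_{\zeta^{-1}}=j_\zeta\circ\iota$. Since $u$ is defined over $F$, we also have $\sigma\circ j_\zeta=j_{\sigma\zeta}\circ\sigma$ for $\sigma\in G_F$.

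Consequently the map $\omega\mapsto(\zeta\mapsto j_\zeta^*\omega)$ gives $G_F$-isomorphisms
$$\mathsf A(C)\cong \mathsf A(E)\otimes M,\qquad \mathsf T(C)\cong \mathsf T(E)\otimes M.$$
Fact 2.1 now gives $H^1(C)\cong H^1(E)\otimes M$. As $M$ is unramified of dimension $g$, we get $\mathfrak n(C)=g\,\mathfrak n(E)$.

### Part (b)

Here $s\neq0$. Choose $\rho$ with $\rho^n=4s$. The substitution $x=\rho X$, $y=\sqrt s\,(1+2Y)$ gives
$$Y^2+Y=D_n(X,z/\rho^2).$$
The right side is monic of odd degree, and its coefficients are integral by hypothesis. So $C$ acquires good reduction, with special fibre an Artin–Schreier curve $\Gamma$ of genus $g$.

An element $\sigma\in I$ acts on $\Gamma$ by multiplying $X$ by $\theta_{v(\rho)}(\sigma)$, followed by the hyperelliptic involution if $\eta_s(\sigma)=-1$. That involution acts as $-1$ on $H^1(\Gamma)$. There are two cases.

- If $v(z/\rho^2)=0$, then $v(\rho)\in\frac12\mathbb Z\cap\frac1n\mathbb Z=\mathbb Z$, so $\theta_{v(\rho)}$ is trivial.
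- Otherwise $\Gamma$ is $Y^2+Y=X^n$. Each nontrivial element of $\mu_n$ has three fixed points on $\Gamma$, hence trace $-1$ on $H^1(\Gamma)$. So $H^1(\Gamma)$ is the sum of the nontrivial characters of $\mu_n$.

This proves the description of $H^1(C)|_I$ in both cases.

If $\mathfrak d>0$, then $\eta_s$ is wildly ramified, and each of the $n-1$ characters contributes $\mathfrak d$ to the conductor. If $\mathfrak d=0$, they are all tame, and exactly $\gcd(n,v(4s))-1$ of them are trivial. ∎

**Example.** Take $n=3$, $(z,s)=(1,62)$ and $F=\mathbb Q_2$. Then $C$ and $E$ have the models $Y^2+XY=X^3-X^2+1$ and $Y^2+XY=X^3+16X^2+8X+1$. Their Frobenius traces are $1$ and $-1$. This agrees with part (a), since here $M$ is the unramified quadratic character.

## 4. The inertia representation for odd $p$

In Sections 4 and 5, $p$ is odd.

### The roots

The map $\alpha\mapsto\alpha+z/\alpha$ sends $\{\alpha:\alpha^n=w\}$ to the set $R$ of roots of $f$. It is injective, since $\alpha\alpha'=z$ would give $w=w'$. It is therefore bijective, and it makes $R$ a $\mu_n$-torsor.

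Fix such an $\alpha$ and put $q=z/\alpha^2$. Then $q^n=w'/w$, so $q$ is integral and $v(1-q^n)=\kappa$. The roots of $f$ are $\gamma_\zeta=\alpha(\zeta+q/\zeta)$ for $\zeta\in\mu_n$. As in [ACKMM, CV], we have
$$\gamma_\zeta-\gamma_{\zeta'}=\frac{\alpha(\zeta-\zeta')(\zeta\zeta'-q)}{\zeta\zeta'},\qquad f'(\gamma_\zeta)=\frac{n\zeta\,(w-w')}{\alpha(\zeta^2-q)}.\tag{1}$$
The second formula comes from differentiating $f(u+z/u)=u^n+z^n/u^n+s$.

Put $\lambda=v(p)/(p-1)$ if $p\mid n$, and $\lambda=0$ otherwise, so that $\kappa_n=v(n)+\lambda$. Distinct elements of $\mu_n$ satisfy $v(\zeta-\zeta')\le\lambda$. Equality holds if $p\nmid n$, or if $\zeta/\zeta'$ has order $p$.

**Lemma 4.1.** *We have $\kappa>\kappa_n$ if and only if $v(q-\zeta)>\lambda$ for some $\zeta\in\mu_n$. In that case $v(q-\zeta)=\kappa-v(n)$.*

*Proof.* Let $\beta=\max_\zeta v(q-\zeta)$. The ultrametric inequality gives
$$\kappa=\sum_\zeta v(q-\zeta)=\beta+\sum_{\zeta\ne1}\min\{\beta,v(\zeta-1)\}.$$
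The right side is strictly increasing in $\beta$, and it equals $\beta+v(n)$ for $\beta\ge\lambda$. ∎

### The representations $Q_d$ and $M_d$

An element $\sigma\in I$ acts on the torsor $R$ by $\alpha\mapsto\sigma\alpha$ if $\sigma w=w$, and by $\alpha\mapsto z/\sigma\alpha$ otherwise. So $\sigma$ conjugates translation by $\zeta$ into translation by $\sigma(\zeta)^{\pm1}$, where the sign is $\theta_{v(\Delta)/2}(\sigma)$.

Decompose $\Lambda[R]=\bigoplus_\chi L_\chi$ into eigenlines for $\mu_n$, and let $Q_d$ be the sum of the $L_\chi$ with $\chi$ of order $d$. Each $Q_d$ is $I$-stable. Let $M_d\subset M$ consist of the functions supported on elements of order $d$.

For $d>1$, let $I_d\subset I$ be the subgroup acting on $\mu_d$ by $\zeta\mapsto\zeta^{\pm1}$, and let $\operatorname{sgn}:I_d\to\{\pm1\}$ record the sign. The group $I_d$ is the inertia group of $F(\zeta_d+\zeta_d^{-1})$, so it has index $e_d$ in $I$. On $I_d$ we have
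$$\operatorname{sgn}=\theta_{v(\zeta-\zeta^{-1})}=\theta_{\kappa_d}\qquad\text{for every }\zeta\in\mu_d\setminus\{1\}.\tag{2}$$
The first equality is immediate. For the second, take $\zeta$ of order $p$ when $p\mid d$. When $p\nmid d$, all three characters are trivial.

### A trace formula

The following is a form of a result of T. and V. Dokchitser [DD]. We include the short proof.

**Lemma 4.2.** *Let $P\in\bar{\mathbb F}_p[x]$ be nonconstant and separable, and let $\Gamma$ be the smooth projective curve $y^2=P(x)$. Let $\sigma$ be an automorphism of $\Gamma$ of the form $(x,y)\mapsto(ax+b,\vartheta y)$. Suppose that it fixes $k$ roots of $P$ and $k_\infty$ points at infinity. Then*
$$\operatorname{tr}\big(\sigma\mid H^1(\Gamma)\big)=\vartheta\cdot(k-1)-(k_\infty-1),$$
*and $\vartheta=\pm1$ unless $k=1$.*

*Proof.* Suppose $a\ne1$. Then $\sigma$ has order prime to $p$, so its trace is $2$ minus its number of fixed points. Let $x_0$ be the fixed point of $x\mapsto ax+b$. If $P(x_0)=0$, then $k=1$ and there is one affine fixed point. Otherwise $k=0$ and $\vartheta=\pm1$, and there are $1+\vartheta$ affine fixed points. The formula holds in both cases.

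Suppose $a=1$, so that $\vartheta=\pm1$. Composing with the hyperelliptic involution negates both sides, so we may assume $\vartheta=1$. If $b=0$, the formula is the genus formula. If $b\neq0$, then $\sigma$ has order $p$ and fixes exactly the points at infinity. Since $\sigma^*(1/x)-1/x=-b/(x(x+b))$, there are either two fixed points of multiplicity $2$ or one of multiplicity $3$. By the Lefschetz formula the trace is $-k_\infty$, as required. ∎

### The structure of $H^1(C)$

**Proposition 4.3.** *As a representation of $I$, we have $H^1(C)\cong\bigoplus_{d\mid n,\,d>1}V_d$, where*
$$V_d=\begin{cases}\theta_{\nu_d/2}\otimes Q_d&\text{if }\kappa\le\kappa_d,\\ \theta_{h/2}\otimes M_d\otimes\mathrm{Sp}_2&\text{if }\kappa>\kappa_d.\end{cases}$$

The proof uses discs around the roots, as in the theory of cluster pictures [DDMM]. Induction on the power of $p$ dividing $n$ allows us to consider only the smallest clusters.

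*Proof.* **Case 1: $\kappa>\kappa_n$.** Then $\kappa>\kappa_d$ for every $d\mid n$. Since $\kappa>0$, we have $v(w)=v(w')=v(s)$. Hence $nv(z)=2v(s)$, and $v(\alpha)=v(z)/2$ is an integer.

Replacing $\alpha$ by $\zeta\alpha$ replaces $q$ by $\zeta^{-2}q$. By Lemma 4.1 we may therefore assume $v(1-q)=\kappa-v(n)>\lambda$.

Let $\zeta\ne1$ and put $\tau=v(\zeta-\zeta^{-1})$. By (1),
$$v(\gamma_\zeta-\gamma_{\zeta^{-1}})=v(\alpha)+\tau+v(1-q)>v(\alpha)+\tau+\lambda .$$
For $\zeta'\ne\zeta^{\pm1}$, we have instead
$$v(\gamma_\zeta-\gamma_{\zeta'})=v(\alpha)+v(\zeta'-\zeta)+v(\zeta'-\zeta^{-1})\le v(\alpha)+\tau+\lambda .$$
Indeed, both $v(\zeta'-\zeta)$ and $v(\zeta'-\zeta^{-1})$ are at most $\lambda$, and the smaller is at most $\tau$.

So each of the $g$ pairs $\{\gamma_\zeta,\gamma_{\zeta^{-1}}\}$ is cut out of $R$ by a disc. As discs are nested or disjoint, no other pair is. Hence $I$ permutes these pairs and fixes $\gamma_1$. It therefore permutes the roots $\alpha,z/\alpha$ of $T^2-\gamma_1T+z$. It follows that $\sigma\in I$ sends the pair indexed by $\zeta$ to the pair indexed by $\sigma\zeta$.

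Let $\mathcal A_\zeta$ be the maximal open annulus centred at $\gamma_\zeta$ that separates the pair from the other roots. On it,
$$f(x)=c_\zeta(x-\gamma_\zeta)^2(1+\epsilon(x)),\qquad v(\epsilon(x))>0,\qquad c_\zeta=\frac{f'(\gamma_\zeta)}{\gamma_\zeta-\gamma_{\zeta^{-1}}}.$$
By (1), together with $v(w-w')=h+\kappa$ and $v(\zeta^2-q)=\tau$, we find
$$v(c_\zeta)=h+2v(n)-2v(\alpha)-2\tau .$$

The preimage of $\mathcal A_\zeta$ in $C^{\rm an}$ consists of two annuli, distinguished by the two square roots of $c_\zeta$. Removing the $g$ annuli $\mathcal A_\zeta$ from the projective line leaves $g+1$ connected pieces. Each contains a branch point, so each has connected preimage in $C^{\rm an}$. Hence the two annuli above each $\mathcal A_\zeta$ close up to a cycle, and these $g$ cycles are independent. By Fact 2.1 they form a basis of $H_1(|C^{\rm an}|,\Lambda)$, and $\mathsf A(C)=0$.

The group $I$ permutes these cycles up to sign. If $\zeta$ has order $d$, the corresponding line has stabilizer $I_d$. This group acts on the line by $\theta_{v(c_\zeta)/2}$, which equals $\theta_{h/2}\cdot\operatorname{sgn}$ by (2). The same description holds for the standard lines in $\theta_{h/2}\otimes M$. These representations are self-dual, so $\mathsf T(C)\cong\theta_{h/2}\otimes M$, as required.

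**Case 2: $\kappa\le\kappa_n$.** Let $\gamma$ be any root, and choose $\alpha$ so that $\gamma=\gamma_1$. For $\zeta\ne1$,
$$v(\gamma_\zeta-\gamma)=v(\alpha)+v(\zeta-1)+v(\zeta-q).$$
By Lemma 4.1, all of $v(\zeta-1)$, $v(\zeta-q)$ and $v(1-q)$ are at most $\lambda$. Moreover, the smaller of the first two is at most $v(1-q)$. Hence
$$v(\gamma_\zeta-\gamma)\le\delta_\gamma:=v(\alpha)+\lambda+v(1-q),\tag{3}$$
with equality whenever $v(\zeta-1)=\lambda$.

Let $B_\gamma$ be the closed disc $v(x-\gamma)\ge\delta_\gamma$. By (3) and (1), the Gauss valuation of $f$ on $B_\gamma$ is
$$\delta_\gamma+v(f'(\gamma))=h+\kappa+\kappa_n=\nu_n,$$
which is independent of $\gamma$. The Gauss valuation strictly decreases when a disc containing a root is enlarged. So any two of the discs $B_\gamma$ are equal or disjoint. By (3), the roots in such a disc $B$ lie in distinct residue classes of $B$.

Fix $\varpi\in\bar F$ of valuation $\nu_n/2$. In a coordinate identifying $B$ with the unit disc, $f/\varpi^2$ reduces to a separable polynomial $P_B$ whose roots correspond to $R\cap B$. So there is one point of $C^{\rm an}$ above the Gauss point of $B$, and its residue curve is
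$$\Gamma_B:\ \bar y^2=P_B,$$
where $\bar y$ is the reduction of $y/\varpi$. The group $I$ permutes the discs $B$. If $\sigma\in I$ preserves $B$, it acts on $\Gamma_B$ as in Lemma 4.2, with $\vartheta=\theta_{\nu_n/2}(\sigma)$.

*Suppose $p\nmid n$.* Then equality always holds in (3), so there is a single disc and $\Gamma_B$ has genus $g$. Lemma 4.2 shows that $H^1(C)\cong\theta_{\nu_n/2}\otimes\bigoplus_{d>1}Q_d$. Since $\kappa_d=\kappa_n$ for all $d$, this is the claim.

*Suppose $p\mid n$.* Put $\psi(x)=D_p(x,z)$. Then $f=f^\flat\circ\psi$, where $f^\flat(x)=D_{n/p}(x,z^p)+s$. So $\psi$ induces a finite morphism $\pi$ from $C$ to the curve $C^\flat:y^2=f^\flat(x)$.

The curve $C^\flat$ has the same $w$, $h$ and $\kappa$ as $C$. Its set of roots is $R^\flat=R/\mu_p$, so it also has the same $Q_d$ for $d\mid n/p$. By induction, $H^1(C^\flat)$ is the sum of the $V_d$ with $d>1$ and $d\mid n/p$; if $n=p$, both sides are zero. Write
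$$H^1(C)=\pi^*H^1(C^\flat)\oplus V,\qquad V=\ker\pi_*,\qquad \dim V=n-n/p .$$

By the equality case of (3), each disc $B=B_\gamma$ contains the whole fibre of $\psi$ through $\gamma$. Hence $B^\flat=\psi(B)$ is a closed disc with $\psi^{-1}(B^\flat)=B$. In unit-disc coordinates, $\psi$ reduces to a polynomial $\bar\psi$ of degree $p$.

Let $P_{B^\flat}$ be the reduction of $f^\flat/\varpi^2$ on $B^\flat$. Then $P_B=P_{B^\flat}\circ\bar\psi$, so $P_{B^\flat}$ is separable. Since $p$ is odd, the induced map $\Gamma_B\to\Gamma_{B^\flat}$ is bijective on points at infinity. Put
$$V'=\bigoplus_B H^1(\Gamma_B)/H^1(\Gamma_{B^\flat}).$$
For $\sigma\in I$, apply Lemma 4.2 to $\Gamma_B$ and $\Gamma_{B^\flat}$, and sum over the discs $B$ preserved by $\sigma$. The terms at infinity cancel, leaving
$$\operatorname{tr}(\sigma\mid V')=\theta_{\nu_n/2}(\sigma)\,\big(\#R^\sigma-\#(R^\flat)^\sigma\big).$$
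Since $I$ acts on $V'$ through a finite quotient, it follows that
$$V'\cong\theta_{\nu_n/2}\otimes\bigoplus_{d\mid n,\ d\nmid n/p}Q_d .$$
In particular $\dim V'=n-n/p=\dim V$.

By Fact 2.1, the subquotient $\ker N/\operatorname{im}N$ of $V$ is $\mathsf A(C)/\pi^*\mathsf A(C^\flat)$, and this surjects onto $V'$. Comparing dimensions gives $V\cong V'$. Finally, $\kappa_d=\kappa_n$ whenever $d\mid n$ and $d\nmid n/p$. So $V$ is the sum of the remaining $V_d$. ∎

## 5. Proof of Theorem B

### The inertia invariants

We show that $\dim V_d^I=\frac{\varphi(d)}{2e_d}\varepsilon_d$. Note first that condition (I) holds exactly when $\theta_{\nu_d/2}$ is trivial on $I_d$.

*Suppose $\kappa>\kappa_d$.* The representation $\theta_{h/2}\otimes M_d$ is a sum of $\varphi(d)/2$ lines, which $I$ permutes in orbits of size $e_d$. By (2), the stabilizer $I_d$ acts on each line by $\theta_{h/2+\kappa_d}=\theta_{\nu_d/2}$. So each orbit contributes one dimension to $V_d^I$ if (I) holds, and none otherwise.

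Condition (II) is automatic here. Indeed, apply Case 1 of Proposition 4.3 to $D_d(x,z^{n/d})+s$, which has the same $w$ and $\kappa$. It shows that $I$ fixes a root of this polynomial. Hence the inertia group of $L$ fixes a $d$-th root of $w$.

*Suppose $\kappa\le\kappa_d$.* The representation $Q_d$ is a sum of $\varphi(d)/2$ planes $\Pi=L_\chi\oplus L_{\chi^{-1}}$, which $I$ again permutes with stabilizer $I_d$. Put $\theta=\theta_{\nu_d/2}$. We must show that $\dim(\theta\otimes\Pi)^{I_d}=\varepsilon_d$.

The group $I_d$ acts on the $\mu_d$-torsor $R/\mu_{n/d}$ through the dihedral group of order $2d$. The plane $\Pi$ is a faithful representation of this dihedral group. An element of $I_d$ acts as a reflection exactly when $\operatorname{sgn}\cdot\theta_{v(\Delta)/2}$ takes the value $-1$ on it. Since $\nu_d=v(\Delta)/2+\kappa_d$, formula (2) gives
$$\det\Pi=\theta^2\quad\text{on }I_d.$$
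As $\det\Pi$ has order at most $2$, the representation $\theta\otimes\Pi$ has trivial determinant. It has finite image, so its space of invariants has dimension $0$ or $2$.

Since $d$ is odd, the only element of the dihedral group acting on $\Pi$ as a scalar is the identity. So $\theta\otimes\Pi$ is trivial on $I_d$ if and only if both $\theta$ and $\Pi$ are.

Triviality of $\theta$ is condition (I). If (I) holds, then $I_d$ acts on $\Pi$ by rotations, hence through a group of odd order. The inertia group of $F(\zeta_d,w)$ has index dividing $4$ in $I_d$, so it has the same image. It acts on the torsor as it does on the $d$-th roots of $w$. So the image is trivial exactly when (II) holds. This proves the formula for $\dim V_d^I$.

### The Swan conductor

Let $J$ be the Jacobian of $C$. Then $J[2]\oplus\mathbb F_2\cong\mathbb F_2[R]$. Since $p$ is odd, it follows that $\operatorname{Sw}H^1(C)=\operatorname{Sw}\Lambda[R]$; see also [DDMM, §11].

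Restriction to the tame extension $L$ multiplies Swan conductors by $e(L/F)$. As a $G_L$-set, $R$ is the set of roots of $T^n-w$. This is the product of the sets of roots of $T^{p^t}-w$ and $T^m-w$, and wild inertia acts trivially on the second factor. Hence $\operatorname{Sw}H^1(C)=S$.

It remains to evaluate $S$ for $t=1$, which is a classical computation. Both sides of the stated formula scale by $e(L/F)$ when $F$ is replaced by $L$, so we may assume $L=F$.

Suppose $c\ge pv(p)/(p-1)$. After dividing $w$ by a $p$-th power, we have $v(w-1)\ge pv(p)/(p-1)$. The substitution $T=1+(\zeta_p-1)T_1$ turns $T^p-w$ into a constant multiple of a monic integral polynomial with separable reduction. So the splitting field is tame, and $S=0$.

Suppose $c<pv(p)/(p-1)$. We find an element $x\in F(w^{1/p})$ whose valuation is not an integer.

- If $c=0$, then $p\nmid v(w)$, because the residue field is perfect. Put $x=w^{1/p}$.
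- If $c>0$, divide $w$ by a $p$-th power so that $v(w-1)=c$. Then $p\nmid c$. Otherwise we could choose $b\in F$ with $v(b^p-(w-1))>c$, and dividing $w$ by $(1+b)^p$ would contradict the definition of $c$. Put $x=w^{1/p}-1$. The Newton polygon gives $v(x)=c/p$.

In both cases $F(x)/F$ is totally ramified of degree $p$, and every conjugate $x'\neq x$ satisfies
$$v(x'/x-1)=\frac{v(p)}{p-1}-\frac cp>0 .$$
The same equality holds for a uniformizer of the form $ax^i$, with $a\in F$ and $p\nmid i$. So the discriminant of $F(x)/F$ has valuation
$$p(p-1)\Big(\frac1p+\frac{v(p)}{p-1}-\frac cp\Big)=(p-1)+p\,v(p)-(p-1)c .$$
This is the Artin conductor of the permutation representation on the roots of $T^p-w$. Its tame part is $p-1$, and the formula for $S$ follows. ∎

## 6. Proof of Corollary C

The extension $K/\mathbb Q$ is unramified outside $r$, which gives the first assertion. Part 1 is Theorem A for $F=\mathbb Q_2$. In part 2 we have $S=0$, $e_r=1$ and $\nu_r=h$, and conditions (I) and (II) together say that $h\in2r\mathbb Z$.

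Let $p=r$ and $L=\mathbb Q_r(w)=\mathbb Q_r(\sqrt\Delta)$. The rows of the table are exhaustive and disjoint, because $h,\kappa\in\frac12\mathbb Z$, and $\kappa>0$ implies $h=v(s)\in\mathbb Z$. We have $S=\max\{0,r-(r-1)c\}$, so we compute $c$.

In the first two rows $L/\mathbb Q_r$ is unramified. In the first, $c=0$. In the second, $c\ge1$, and $c\ge2$ if and only if $w$ is an $r$-th power in $L$. This is equivalent to reducibility of $f$ over $L$. Since $[L:\mathbb Q_r]$ is prime to $r$, it is also equivalent to reducibility over $\mathbb Q_r$.

In the other rows $z\neq0$ and $w^2=z^r\,w/w'$. The number $c$ depends only on the subgroup of $L^\times/L^{\times r}$ generated by $w$, so we may replace $w$ by $\pm w'/w$. For an element $1+y$ with $v(y)>0$ we have $c\geq v(y)$, with equality if $y$ is a uniformizer of $L$.

- If $h\notin\mathbb Z$, then $L/\mathbb Q_r$ is ramified, and $-w'/w=1+s/w$ with $v(s/w)=v(s)-h$.
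- If $\kappa>0$, then $v(w'/w-1)=\kappa$, and $L/\mathbb Q_r$ is ramified exactly when $\kappa\notin\mathbb Z$.

This gives the column for $S$.

Next, $e_r=g$, and $\kappa_r=r/(r-1)$ lies strictly between $1$ and $\frac32$. Condition (II) is equivalent to $S=0$. If $\kappa=0$, then $e_r\nu_r=gh+r/2$. This is not an integer when $h\in\mathbb Z$, and it equals $r(g\,v(z)+1)/2$ when $h\notin\mathbb Z$. If $\kappa\ge\frac32$, then $e_r\nu_r=g\,v(s)+r$. This gives the column for $\varepsilon=\varepsilon_r$.

Finally, the completion of $K$ above $r$ is totally and tamely ramified of degree $g$. Passing to it multiplies $S$ by $g$, replaces $e_r$ by $1$, and leaves $\varepsilon_r$ unchanged. The exponent becomes $2g+gS-g\varepsilon$. ∎

## 7. Frey curves at $2$

Consider a solution of $A_1a_1^{n_1}+A_2a_2^{n_2}=A_3a_3^{n_3}$ whose terms $t_i=A_ia_i^{n_i}$ are nonzero coprime integers. The table lists the Frey parameters from [CV, §6]. In it, $p$ denotes the variable exponent and $g=(r-1)/2$.

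| $(n_1,n_2,n_3)$ | $(z,s)$ | Exceptional case | $E'$ |
|---|---|---|---|
| $(p,p,r)$ | $\big(A_3^2a_3^2,\ 2A_3^{2g}(t_2-t_1)\big)$ | $16\mid t_3$ | $Y^2=X(X+t_1)(X-t_2)$ |
| $(r,r,p)$ | $\big({-A_1A_2a_1a_2},\ (A_1A_2)^g(t_2-t_1)\big)$ | $16\mid t_1t_2$ | $(A_1A_2)^gY^2=X(X-t_1)(X+t_2)$ |
| $(2,r,p)$ | $\big({-A_1A_2a_2},\ 2A_1a_1(A_1A_2)^g\big)$ | $64\mid t_2$ | $(A_1A_2)^gY^2=X^3+2A_1a_1X^2-A_1t_2X$ |

**Corollary D.** *Outside the exceptional case, the conductor exponent of the Frey curve $C(z,s)$ at primes above $2$, over $\mathbb Q$ or $K$, is $g$ times the conductor exponent of $E'/\mathbb Q_2$. In the exceptional case it is given by Theorem A(b).*

*Proof.* In the three rows, $z^r/(16s^2)$ equals respectively
$$\frac{t_3^2}{64(t_2-t_1)^2},\qquad-\frac{t_1t_2}{16(t_2-t_1)^2},\qquad-\frac{t_2}{64\,t_1}.$$
By coprimality, this is $2$-integral exactly in the exceptional case. In the last two rows $E\cong E'$. In the first, $E$ is isomorphic to $Y^2=X(X^2+2(t_2-t_1)X+t_3^2)$, whose quotient by the point $(0,0)$ is $E'$. Now apply Theorem A. ∎

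The associated two-dimensional representations of $G_K$ have conductor exponent $1/g$ times that of the curve [CV, §6]. Outside the exceptional case, they therefore have the same exponent above $2$ as the elliptic curve $E'$.

For example, take signature $(p,p,r)$ with $t_1$ even and $t_2\equiv-1\pmod4$. By [DK], this exponent is $5,3,3,0,1$ for $v_2(t_1)=1,2,3,4$ and $v_2(t_1)\ge5$ respectively, for every $r$.
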